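# Near-Tight Bounds for Kinetic Geodesic Voronoi Diagrams in a Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ sites move linearly inside a simple polygon with $m$ vertices. Korman, van Renssen, Roeloffzen, and Staals showed that their geodesic Voronoi diagram changes $O(m^3n^3\beta(n))$ times, where $\beta$ is a near-constant function, and that it may change $\Omega(m^3n+mn^2)$ times. We lower the upper bound to $O(m^{3+\varepsilon}n+m^{1+\varepsilon}n^3\beta(n))$, for every $\varepsilon>0$, and raise the lower bound to $\Omega(m^3n+m^2n^2)$. This determines the worst case, up to a factor $m^\varepsilon$, whenever $n=O(m)$. For larger $n$ a gap of about $n/m$ remains. For constant $m$ this is the classical gap for moving points in the plane.

## 1 Introduction

The distance between two points in a simple polygon $P$ is the length of the shortest path between them inside $P$. The *augmented geodesic Voronoi diagram* $\mathrm{VD}(S)$ of a set $S$ of sites partitions $P$ according to the nearest site and the last turn on the path from that site. When the sites move, the structure of the diagram changes at discrete *events*. Any kinetic data structure that maintains the diagram explicitly has to process all of them. We study how many there can be when $P$ has $m$ vertices and each of the $n$ sites has a constant velocity.

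### 1.1 Related Work

Aronov [3] proved that the static diagram has complexity $O(n+m)$. Aronov et al. [4] showed that the shortest path map of one linearly moving site changes $O(m)$ times. Without a polygon, the Voronoi diagram may change $\Omega(n^2)$ times, and Guibas, Mitchell, and Roos [7] gave a near-cubic upper bound. Rubin [13] proved a bound of $O(n^{2+\varepsilon})$ for equal speeds. To our knowledge no subcubic bound is known for arbitrary speeds.

The closest work is by Korman et al. [11], who introduced the problem, classified the events, and designed kinetic data structures. They show that the center of three sites may change $\Theta(m^3)$ times, and their bound of $O(m^3n^3\beta(n))$ charges this amount to every triple of sites. We know of no later improvement.

### 1.2 Results and paper organization

**Theorem 1.** *Let $S$ be a set of $n$ sites moving linearly, in general position, inside a simple polygon with $m$ vertices. For every fixed $\varepsilon>0$, the diagram $\mathrm{VD}(S)$ changes*
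$$O\big(m^{3+\varepsilon}n+m^{1+\varepsilon}n^3\beta(n)\big)$$
*times. There are instances in which it changes $\Omega(m^3n+m^2n^2)$ times.*

For $m=n$ the exponent drops from $6$ to $4+\varepsilon$, and $4$ is optimal. The table lists the event types for which we give new bounds, with $U=m^{3+\varepsilon}n+m^{1+\varepsilon}n^3$ and factors $\beta(n)$ omitted.

| Event | Upper bound in [11] | Upper bound here | New lower bound |
|---|---|---|---|
| 1,3 | $m^2n^2\min\{m,n\}$ | $U$ | |
| 2,3 | $m^3n^2$ | $U$ | $m^2n^2$ |
| 3,3 | $m^3n^3$ | $U$ | |

In the first two rows the older bounds remain better once $n$ exceeds about $m^2$.

Section 3 reduces the problem to counting the distinct triples of distance functions that ever define a Voronoi center. It refines the method of fixing a pair of sites, used in [7, 11]. Section 4 groups the distance functions into few *chains*, in the spirit of the biclique covers of Agarwal et al. [1]. Section 5 counts the triples, using cuttings [2] and a many-way recursion similar to that of Koltun and Sharir [10]. Section 6 proves Theorem 1.

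## 2 Preliminaries

We write $\pi(a,b)$ for the shortest path from $a$ to $b$ and $d(a,b)$ for its length. The *anchor* of $x$ with respect to $z$ is the last vertex of $\pi(z,x)$ before $x$, or $z$ itself if $z$ sees $x$. Seen from $z$, a point $x$ is *behind* a vertex $v$ if $v\in\pi(z,x)$. These points are cut off by the *extension segment* of $v$, which prolongs the last edge of $\pi(z,v)$ to $\partial P$. If $z$ sees $v$, this segment is a *window* of $z$. We use the following standard facts.

* **(G1)** Each side of a chord of $P$ is geodesically convex. Hence, if a point $x\ne v$ in the geodesic hull of a set $Y$ is behind $v$, then so is some point of $Y$.
* **(G2)** The distance from a fixed point is convex along geodesics, and is not constant on any segment [12].
* **(G3)** If no vertex is equidistant to two sites, their bisector is a curve with exactly two points on $\partial P$. Among $g$ Voronoi cells, $O(g)$ pairs are adjacent [3].
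* **(G4)** The shortest path tree of a linearly moving site changes $O(m)$ times [4].

**Events and general position.** Vertices of the diagram have degree 1 (on $\partial P$), degree 2 (on an extension segment), or degree 3 (*centers*). An *$a,b$-event* is the collapse or expansion of an edge whose ends have degrees $a$ and $b$. At a *vertex event* the nearest site of a polygon vertex changes, and the changes this forces are counted with it. These are all the events [11].

We assume that coordinates and velocities are generic, so that only forced coincidences occur, for $S$ and for each of its subsets.

We write $\beta(n)$ for a function of the form $2^{\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function. The lower envelope of $k\le n^{O(1)}$ partial univariate functions of constant complexity has $O(k\beta(n))$ breakpoints [14]. The notation $\tilde O$ hides factors polylogarithmic in $m$, and $O^*$ hides a factor $m^\varepsilon$ for arbitrary $\varepsilon>0$.

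**Theorem 2** (Korman et al. [11]). *There are $O(m^2n\beta(n))$ vertex events, $O(m^2n^2)$ 1,2-events, and $O(m^3n\beta(n))$ 2,2-events. There may be $\Omega(m^3n)$ 2,2-events.*

**Sources and cones.** Fix a triangulation of $P$. Cut the trajectory of each site whenever it crosses a diagonal or its shortest path tree changes. By (G4) this gives $O(m)$ pieces per site, which we call *sources*. Each source is *alive* during one time interval. For a set $\mathcal S$ of sources, $\mathrm{VD}(\mathcal S)$ is the diagram of those currently alive.

Let $s$ be a source, and let $v$ be a vertex or $s$ itself. The *cone* $(s,v)$ with anchor $v$ is the function
$$f(x,t)=d(s(t),v)+|vx|,$$
defined when $s$ is alive and $v$ sees $x$. The cone $(s,s)$ is called *direct*. The formula has constant algebraic complexity. Its value is at least $d(s(t),x)$, with equality if $v$ is the anchor of $x$.

A center determines three cones. Such a *triple appears* in a region if it defines a center there throughout an open time interval.

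**Kites.** We use the balanced geodesic triangulation of Chazelle et al. [6]. Halve the cyclic sequence of edges of $P$ recursively, obtaining *arcs* on $O(\log m)$ levels. For an arc $I$, let $\mathrm{In}(I)$ be the set of points that the geodesic between its ends strictly separates from $\partial P\setminus I$. The set $\mathrm{Out}(I)=P\setminus\mathrm{In}(I)$ is geodesically convex, and the sets $\mathrm{In}(I)$ on one level are disjoint.

The region between the geodesic of $I$ and the geodesics of its two halves is the *kite* $\tau_I$. If it has interior, it is bounded by three concave chains and is the geodesic hull of its three corners. The kites tile $P$, and their edges are non-crossing diagonals or edges of $P$. A chord meets $\mathrm{In}(I)$ only if it has an endpoint in $I$, so every segment in $P$ meets the interiors of $O(\log m)$ kites. By general position, all 2,3- and 3,3-events occur in the interiors of kites.

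## 3 A Single Bisector

Fix a time, and cones $p,q,a$ of three different sources, with anchors $u_p,u_q,u$. Extend their formulas $f_p,f_q,f_a$ to the plane, and let $H$ be the hyperbola branch $f_p=f_q$.

Consider a point $c\in H$ with $f_a(c)=f_p(c)$, and let $K$ be the line through $u$ and $c$. If $u$ is a site, let $K'$ be the chord of $P$ on $K$ through $u$. If $u$ is a vertex, let $K'$ be the chord that starts at $u$ in the direction of $c$. We call $c$ *admissible* if

1. $u_p$ and $u_q$ lie strictly on opposite sides of $K$, and
2. $K'$ separates $u_p$ from $u_q$ in $P$, and meets $\pi(u_p,u_q)$ on the ray from $u$ through $c$.

We do not require $c$ to lie in $P$.

For $x\in H$, the polyline $u_p\,x\,u_q$ crosses $K$ in a single point $y(x)$. Different polylines meet only at their ends, so $y$ is monotone along $H$. Also $y(c)=c$. We say that $c$ *covers* $x$ if $y(x)$ precedes $c$ in the direction from $u$ to $c$. Thus $c$ covers one of the two halves of $H$ that it bounds.

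**Lemma 3.** *If $c$ is admissible and covers a point $x$ that sees $u_p$ and $u_q$, then the source of $a$ is at distance less than $f_p(x)$ from $x$.*

*Proof.* The polyline lies in $P$, so it crosses $K'$, and thus $y=y(x)\in K'$. Say $y$ lies on the segment $u_px$.

If $y$ is between $u$ and $c$, then $u$ sees $y$, and $f_a(y)=f_p(c)-|yc|<f_p(y)$. The route through $y$ therefore has length $f_a(y)+|yx|<f_p(x)$.

Otherwise $u$ is a site, and it lies between $y$ and a point of $\pi(u_p,u_q)$. It is then in the geodesic triangle with corners $x,u_p,u_q$. By (G2), $d(u,x)<\max\{|xu_p|,|xu_q|\}\le f_p(x)$. ∎

**Lemma 4.** *If $T$ triples appear in a set of kites, then $O(T\beta(m+n))$ 2,3- and 3,3-events occur in those kites.*

*Proof.* At a 2,3-event a center crosses the extension segment of a vertex $v$, as seen from a source $s$. A triple containing $(s,v)$ appears just before or just after. The center of that triple meets this segment $O(1)$ times, so there are $O(T)$ such events.

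Now consider a 3,3-event at $x$. Each triple of its four cones appears just before or just after. Charge the event to the two cones $p,q$ whose anchors span the largest angle at $x$.

We claim that $x$ is admissible for each other cone $a$ of the event. If $u_p$ and $u_q$ were on the same side of $K$, then $u$ would span a larger angle with one of them. So condition 1 holds. The polyline $u_p\,x\,u_q$ crosses $K'$ exactly once, so $K'$ separates $u_p$ from $u_q$. If $u$ were a site lying between $x$ and $\pi(u_p,u_q)$, then (G2) would give $|ux|<f_p(x)$, which is false. So condition 2 holds too.

Condition 2 says that the direction from $u$ to $c$ lies between the first edges of $\pi(u,u_p)$ and $\pi(u,u_q)$. The first vertex of such a path is fixed while the sources are alive, unless both ends are sites. In that case the far end stays in one triangle, so by (G1) at most three windows of $u$ are relevant. Hence, for fixed $p,q,a$, the admissible points trace $O(1)$ algebraic arcs in the plane whose coordinates are time and position along $H$. We split these so that each arc covers in a fixed direction.

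Fix $p,q$, and take the arcs of the $k$ cones that appear in a triple with them. Form the upper envelope of the arcs that cover downward, and the lower envelope of those that cover upward. An event charged to $p,q$ lies on two arcs, and by Lemma 3 no arc covers it. It is therefore a breakpoint of one envelope or a crossing of the two. There are $O(k\beta(m+n))$ such points, and the values $k$ sum to $3T$. ∎

For two live sources $p,q$, put $D_t(x)=d(p(t),x)-d(q(t),x)$. The pair *visits* an arc $I$ at time $t$ if $D_t$ has a zero on $I$, or if one of the two sources is in $\mathrm{In}(I)$.

**Lemma 5.**

*(a) If $D_t$ has a zero in $\mathrm{In}(I)$, then the pair visits $I$ at time $t$.*

*(b) At all but finitely many times, the pair visits $O(\log m)$ arcs.*

*(c) The pair visits each arc during $O(1)$ time intervals.*

*Proof.* (a) Suppose that both sources are in $\mathrm{Out}(I)$, and let $x$ be the zero. Prolong $\pi(p,x)$ to a boundary point $y$. Since $\mathrm{Out}(I)$ is convex, $y\in I$, and the triangle inequality gives $D_t(y)\ge0$. Symmetrically, $D_t\le0$ somewhere on $I$. So $D_t$ has a zero on $I$.

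(b) This follows from (G3), since each source lies in at most one set $\mathrm{In}(I)$ per level.

(c) A source is in $\mathrm{In}(I)$ during at most two intervals. The values of $D_t$ at the two ends of $I$ vanish $O(1)$ times. Consider a time interval in which they do not vanish. If their signs differ, there is always a zero on $I$.

Otherwise suppose both are positive. The set $\{D_t\le0\}\cap\partial P$ is nonempty, as we see by prolonging $\pi(q,p)$. It is connected, because a shortest path from $p$ to a point with $D_t\le0$ cannot cross a shortest path from $q$ to a point with $D_t>0$. Hence it lies either inside $I$ or outside $I$. Both alternatives are closed conditions on $t$, so one of them holds throughout the interval. ∎

## 4 A Single Kite

Let $T_\tau$ be the Euclidean triangle spanned by the corners of a kite $\tau$. The set $T_\tau\setminus\tau$ consists of at most three convex caps. A chord of $P$ meets $\tau$ in a segment. Join each end of this segment, through its cap, to the midpoint of the corresponding side of $T_\tau$. The resulting *prolonged chord* has at most three edges and splits $T_\tau$ into two parts. On $\tau$, these agree with the two sides of the chord.

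By (G1), at most three windows of an anchor hide parts of $\tau$. While a source is alive its windows pass no vertex, so they keep crossing the same kite edges. We can therefore bound the domain of a cone in $T_\tau$ by at most three prolonged chords. When working in $\tau$, we thus treat each cone as a semi-algebraic partial function of constant complexity. Its domain and values over $\tau$ itself are unchanged.

### 4.1 Chains

Let $y$ be a vertex and $L$ a set of vertices. The shortest path tree of $y$ induces a forest on $L$. Take its heavy path decomposition [15], and split every heavy path recursively into halves. We call all the resulting sequences *chains*. Their total length is $\tilde O(|L|)$, and every path towards a root is a union of $O(\log^2m)$ chains.

For a source $s$, the vertices of $L$ on $\pi(s,y)$ form one such path, which is fixed during the life of $s$. We *assign* $s$ to the chains that make up this path.

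Let $C=(v_1,\dots,v_k)$ be a chain, listed towards $y$. Every assigned source satisfies $d(s,v_i)=d(s,v_1)+d(v_1,v_i)$. So one live assigned source, the *owner* of $C$, is nearest to all the $v_i$. For $g=O(m)$ sources, the chains of $(y,L)$ change owner $\tilde O(g)$ times in total.

The *walls* of $C$ are the extension segments of $v_2,\dots,v_k$, as seen from $v_1$. They cut $P$ into *strips*, where the strip of $v_i$ consists of the points $x$ for which $v_i$ is the last vertex of $C$ on $\pi(v_1,x)$. The *function of $C$* equals, at $(x,t)$, the cone formed by the owner at time $t$ and the vertex of the strip containing $x$. The definitions give the following property.

> **(C)** If $s$ is the nearest source to $x$, the anchor of $x$ is $v\in C$, and $s$ is assigned to $C$, then $s$ owns $C$ and $x$ is in the strip of $v$. So the function of $C$ there is the cone $(s,v)$.

By (G1), the vertex anchor of any point of a kite lies on the path from the source to one of the corners. Consequently, the chains of $(y,L)$, for the three corners $y$, capture all cones with anchors in $L$ that define the diagram in that kite. We call them the *corner chains* of $L$.

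### 4.2 Functions with Walls

In this subsection the domain is a triangle ($D=3$) or a segment ($D=2$), multiplied by a time interval. All functions and walls are semi-algebraic, and a *piece* is a partial function of constant complexity.

**Theorem 6.** *The lower envelope of $k$ bivariate pieces has complexity $O(k^{2+\varepsilon})$* [8]. *For $D\in\{2,3\}$, the region below the envelope of $k$ $D$-variate pieces has a vertical decomposition into $O(k^{D+\varepsilon})$ cells* ([8] *for $D=2$,* [2, Theorem 3.1] *for $D=3$*).

Applying this to a random sample [9] gives the usual cuttings. Given two families $F_1,F_2$ of pieces in general position and a parameter $r$, we can partition the domain into $O(r^{D+\varepsilon})$ connected cells. Each cell has a *ceiling*, which is $+\infty$ or a piece defined on the whole cell. At most $|F_i|/r+O(1)$ pieces of $F_i$ are at or below the ceiling somewhere in the cell.

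A *walled function* comes with a set of walls of constant complexity, each splitting the domain in two. For each choice of sides, the function equals a single piece. The function of a chain on $T_\tau$ is an example. Its walls are the prolonged walls of the chain and the times at which the owner changes.

Three pieces are *exposed* if their graphs cross transversally on the lower envelope, at a point that is on no wall or domain boundary and at which all other pieces are strictly higher. Copies of the same piece are identified.

**Lemma 7.** *If the numbers of functions and walls sum to $W$, then $O(W^{D+\varepsilon})$ triples are exposed.*

*Proof.* Exposure is stable under perturbation, so we may assume general position. Fix a witness point for every exposed triple. Represent each wall by a piece with a very low constant value, defined on a thin neighborhood of the wall that contains no witness.

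We cut recursively, with $r$ a large constant. Each node has a list of walls and a list of pieces. A function contributes its piece to the second list as soon as none of its walls is left in the first.

At a node, we take a cutting for the two lists and discard the cells whose ceiling represents a wall. Every other cell gives a child, which inherits the walls and pieces that reach its ceiling or pass below it. A dropped wall misses the cell, so the cell lies on one side of it. A dropped piece is not on the envelope in the cell.

Let $w_i$ and $k_i$ bound the sizes of the two lists at depth $i$. At most $w_i$ functions still have a wall there. Hence
$$w_{i+1}\le w_i/r+O(1),\qquad k_{i+1}\le k_i/r+w_i+O(1).$$
This gives $w_i\le W/r^i+O(1)$ and $k_i\le(1+ir)W/r^i+O(1)$.

At depth $\lceil\log_rW\rceil$, each node has $O(1)$ walls and $O(\log W)$ pieces. It thus accounts for $O(\log^3W)$ triples. For $r$ large enough there are $O(W^{D+2\varepsilon})$ such nodes, and we rescale $\varepsilon$. ∎

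Suppose that a triple appears in $\tau$. Take any family of cones and chain functions that contains its three cones at a generic position of its center. The triple is exposed in this family, because over $\tau$ no cone is lower than the distance to the nearest source.

## 5 Voronoi Centers

Throughout this section $\mathcal S$ is a set of $g=O(m)$ sources. Applying Lemma 7 to every kite separately would give $O^*(m^4)$ triples. We show that there are only $O^*(m^3)$.

### 5.1 Three Kinds of Cones

Split the triangulated polygon recursively by diagonals, in a balanced way [5]. The depth is $O(\log m)$, and the subpolygons have total size $\tilde O(m)$. For each splitting diagonal $e$, each of the two resulting subpolygons $P'$, and each end $y$ of $e$, we build two structures.

* The *far chains* are the chains of $y$ and the vertex set of $P'$. Only sources lying in $P'$ are assigned to them.
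* The *local cells* are obtained by overlaying the shortest path map of $y$ in $P'$ with the kites, and triangulating. Each cell lies in one kite and inherits an anchor from the map.

The far chains have total length $\tilde O(m)$. Each source is assigned to $O(\log^3m)$ of them, so they change owner $\tilde O(g)$ times. Since a segment meets $O(\log m)$ kites, there are $\tilde O(m)$ local cells. A generic point lies in $O(\log m)$ of them.

**Lemma 8.** *Let the vertex $v$ be the anchor of a generic point $x$ with respect to a source $s$. Then $s$ is assigned to a far chain that contains $v$, or $x$ lies in a local cell with anchor $v$.*

*Proof.* The points $s$ and $x$ lie in different triangles. Let $e$ be the first splitting diagonal that separates them, with $s\in P'$ and $x\in P''$. The path $\pi(s,x)$ meets $e$.

Suppose that $v\in P'$. Then $v$ is an end of $e$, or some other point of $e$ is behind $v$ as seen from $s$. By (G1), $v$ lies on the path from $s$ to an end of $e$, which gives the first alternative.

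If $v\notin P'$, then a point of $e$ is behind $v$ as seen from $x$. Hence so is an end $y$ of $e$, and $v$ is the anchor of $x$ with respect to $y$. ∎

Let $\ell_\tau$ be one plus the number of local cells in $\tau$, plus the number of walls of far chains that meet the interior of $\tau$. Then $\sum_\tau\ell_\tau=\tilde O(m)$.

A far chain is *rough* in $\tau$ if one of its walls meets the interior of $\tau$. Otherwise it is *smooth*, and $\tau$ lies in a single one of its strips. The *smooth cones* of $\tau$ are:

* the direct cones, and
* the cones $(s,v)$ for which $s$ is assigned to a smooth chain and $\tau$ lies in that chain's strip of $v$.

Each source has $\tilde O(1)$ smooth cones per kite.

By Lemma 8 and (C), a non-smooth cone of a center in $\tau$ is of one of two kinds. It is *rough* if it is the function of a rough chain at the center. Otherwise it is *local*: the center lies in a local cell with the same anchor. The anchors of rough and local cones belong to a set $L_\tau$ of $O(\ell_\tau)$ vertices.

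Fix a power of two $\ell$, and let $\mathcal K$ be the set of kites with $\ell\le\ell_\tau<2\ell$. Then $|\mathcal K|=\tilde O(m/\ell)$. Let $T(g)$ be the maximum number of triples that appear in $\mathcal K$, over all sets of at most $g$ sources.

### 5.2 Bounding the Number of Triples

**Lemma 9.** *If $g\le\ell$, then $T(g)=O^*(m\ell^2)$. If $g>\ell$, then $O^*(mg^2)$ triples with at least two non-smooth cones appear in $\mathcal K$.*

*Proof.* Fix $\tau\in\mathcal K$. The corner chains of $L_\tau$ have total length $\tilde O(\ell)$ and change owner $\tilde O(g)$ times. If $g\le\ell$, apply Lemma 7 to these chains and all smooth cones. This gives $O^*(\ell^3)$ triples in $\tau$.

If $g>\ell$, cut time into $O(g/\ell)$ intervals with $\tilde O(\ell)$ owner changes each. Split the smooth cones into $\tilde O(g/\ell)$ groups of size at most $\ell$. Apply Lemma 7 to the corner chains together with one group, in one interval. Over all choices this gives $O^*(g^2\ell)$ triples in $\tau$.

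In both cases we multiply by $|\mathcal K|$. ∎

**Lemma 10.** *There are $\tilde O(mg^2)$ triples that appear in a kite in which all three cones are smooth.*

*Proof.* Regard each direct cone as a chain with one anchor, one owner, and no walls. Consider these chains together with the far chains that have an assigned source. There are $\tilde O(g)$ of them. Let $b_C\ge1$ be the length of a chain $C$, and let $a_C\ge1$ be the number of time intervals in which it has a fixed owner. Then $\sum a_C=\tilde O(g)$ and $\sum b_C=\tilde O(m)$.

Fix three chains $A,B,C$ with $a_A,a_B\le a_C$, and put $b=b_A+b_B+b_C$. Mark every arc that contains an endpoint of one of their walls. We divide the kites into $\tilde O(b)$ *zones*, each with its own arc:

* a marked arc $I$ has the zone $\{\tau_I\}$;
* a maximal unmarked arc $I$ has the zone of all kites in $\mathrm{In}(I)$.

An unmarked arc lies on one side of each wall, and by (G1) so does $\mathrm{In}(I)$. Hence all kites of a zone in which the three chains are smooth give the same three anchors. By (C), a triple is thus determined by a zone and three owners. By Lemma 5(a), when the triple appears, the owners of $A$ and $B$ visit the arc of the zone.

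There are $O(a_A+a_B)$ intervals in which both of these owners are fixed. By Lemma 5(c), they give rise to $\tilde O((a_A+a_B)b)$ intervals of visits to the arcs of zones. By Lemma 5(b), each owner change of $C$ falls inside $O(\log m)$ of those intervals. The three chains therefore yield
$$\tilde O\big((a_A+a_B)(b_A+b_B+b_C)+a_C\big)$$
triples.

Since $a_Ab_A\le a_Cb_A$, $a_Bb_B\le a_Cb_B$, and $a_C\le a_Cb_A$, every term is at most the $a$-value of one chain times the $b$-value of another. Summing over all three chains gives $\tilde O(g\cdot m\cdot g)$. ∎

**Lemma 11.** *If $g>\ell$, then $O^*(mg^2)$ triples with one rough and two smooth cones appear in $\mathcal K$.*

*Proof.* Cut time into $\tilde O(g/\ell)$ open intervals, the same for all kites. Each interval contains at most $\ell$ births of sources, deaths of sources, and owner changes of far chains.

For $\tau\in\mathcal K$ and such an interval $J$, let $V$ be the set of sources that are nearest to some interior point of $\tau$ at some time in $J$. Split $V$ into groups of at most $\ell$ sources. On $\tau\times J$, the rough chains form $O(\ell)$ functions with $O(\ell)$ walls. Apply Lemma 7 to them and the smooth cones of two groups. Over all pairs of groups, this gives
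$$O^*\big((|V|/\ell+1)^2\ell^3\big)=O^*\big(\ell|V|^2+\ell^3\big)$$
triples.

All but $\ell$ members of $V$ are alive throughout $J$. For any two of these, $D_t(x)$ is nonpositive somewhere and nonnegative somewhere on the connected set $\operatorname{int}\tau\times J$. So it has a zero there, and by Lemma 5(a) the pair visits the arc of $\tau$ during $J$.

By Lemma 5(b) and (c), a fixed pair does this for $\tilde O(|\mathcal K|+g/\ell)=\tilde O(m/\ell)$ combinations $(\tau,J)$. There are $\tilde O(mg/\ell^2)$ combinations in all. Hence
$$\sum_{\tau,J}|V|^2=\tilde O(mg^2/\ell+mg).$$
The number of triples is therefore $O^*(mg^2+mg\ell)=O^*(mg^2)$. ∎

This argument does not apply to local cones, whose sources change at different times in different kites. We count those recursively.

**Lemma 12.** *For every integer $K\ge2$, the number of triples with one local and two smooth cones that appear in $\mathcal K$ is*
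$$O^*(K^2mg^2)+K^2\,(\log m)^{O(1)}\;T(2\lceil g/K\rceil).$$

*Proof.* Let $\Delta$ be a local cell in a kite of $\mathcal K$. The source of $\mathcal S$ nearest to its anchor is fixed during each of $\tilde O(g)$ *periods*. A *box* is a cell together with one of its periods. There are $\tilde O(mg)$ boxes, and each determines a local cone.

Split $\mathcal S$ into $K$ groups of size at most $\lceil g/K\rceil$. Suppose that a triple with smooth cones $b,c$ has its center in the interior of a box. Let $\mathcal S'$ be the union of the groups that contain the sources of $b$ and $c$. Removing sources only enlarges the remaining Voronoi cells. So $\mathrm{VD}(\mathcal S')$ has an edge with cones $b,c$ that meets the interior of the box.

Fix $\mathcal S'$. We count the combinations of a box and a pair $b,c$ of smooth cones for which this happens. Following the edge backwards in time, we reach one of three cases.

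*Case 1: the edge meets $\Delta$ just after the start of the period.* By (G3), at any time $\tilde O(g)$ pairs of smooth cones of a kite define an edge. Over all boxes this gives $\tilde O(mg^2)$ combinations.

*Case 2: the edge meets a side $\sigma$ of $\Delta$ during the period.* Consider the lower envelope of the $\tilde O(g)$ smooth cones of $\mathcal S'$ on $\sigma\times\text{time}$. The meeting lies on an edge or a vertex of this envelope, and each of these accounts for $\tilde O(1)$ pairs. By Theorem 6 there are $O^*(g^2)$ of them.

An envelope edge is counted once for the period in which it starts, and once more for every period boundary that it crosses. Each of the $\tilde O(g)$ boundaries is crossed by $\tilde O(g)$ edges. Over all sides this gives $O^*(mg^2)$ combinations.

*Case 3: the edge is created in the interior of $\Delta$ during the period.* Each creation serves $O(\log m)$ boxes. The new edge has no end on $\partial P$, so it is created in one of the following ways.

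* **At a vertex event, or at the birth or death of a source.** There are $\tilde O(mg)$ such times. Just afterwards, $O(g)$ pairs of sources are adjacent. By Lemma 5, each pair has its edge in $O(\log m)$ kites, and in each kite it has $\tilde O(1)$ pairs of smooth cones. This gives $\tilde O(mg^2)$ creations.
* **At a 2,2-event at any other time.** The event lies on one extension segment bounding the shortest path map cell of $b$, and on one bounding that of $c$. Within a kite, such a cell is bounded by the extension segment of its anchor and at most three windows. So there are $O(1)$ events for each pair of smooth cones of each kite, and $\tilde O(mg^2)$ in total.
* **At a 2,3- or 3,3-event of $\mathrm{VD}(\mathcal S')$ in a kite of $\mathcal K$.** Each such event creates $O(1)$ edges. By Lemma 4 there are $\tilde O(T(2\lceil g/K\rceil))$ such events.

Summing over the at most $K^2$ choices of $\mathcal S'$ proves the lemma. ∎

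**Theorem 13.** *In the diagram of $O(m)$ sources, $O^*(m^3)$ triples appear.*

*Proof.* Fix $\ell$. For $g\le\ell$ we have $T(g)=O^*(m\ell^2)$. For $g>\ell$, Lemmas 9–12 give
$$T(g)\le O^*(K^2mg^2)+K^2(\log m)^{O(1)}\,T(2\lceil g/K\rceil).$$
Take $K=\lceil m^\delta\rceil$ for a small constant $\delta>0$. If $g<K$, the last term vanishes, since two sources define no center. Otherwise $2\lceil g/K\rceil\le4g/K$, so the recursion has depth $O(1/\delta)$.

A subproblem of size at most $\ell$ costs $O^*(m\ell^2)$, which is absorbed by the first term of its parent. From one level to the next, the total of the first terms grows by a polylogarithmic factor. Hence
$$T(g)=O^*\big(m^{1+2\delta}(g+\ell)^2\big).$$
Here $\delta$ is arbitrary and $g,\ell=\tilde O(m)$. Summing over the $O(\log m)$ values of $\ell$ completes the proof. ∎

## 6 The Geodesic Voronoi Diagram

### 6.1 A Lower Bound

Korman et al. [11] use a chain of reflex vertices to make a bisector oscillate. We make $\Omega(n)$ sites oscillate in turn against $\Omega(n)$ other sites, all of which stay equidistant from one point.

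**Lemma 14.** *There may be $\Omega(m^2n^2)$ 2,3-events.*

*Proof.* Assume that $m$ and $n$ exceed a suitable constant, and put $k=\lfloor m/3\rfloor$ and $N=\lfloor n/2\rfloor$. We choose a large $M$, then a small $\kappa$, and then a much smaller $\eta$. The constants in the error terms below may depend on $k,N,M$.

*The polygon.* Starting from $v_0=u_0=(0,0)$, define two chains by
$$v_j-v_{j-1}=\kappa\delta_j\,(1,\kappa j),\qquad u_j-u_{j-1}=\eta\,\big(-(k+1-j)\eta,\,1\big)\qquad(1\le j\le k),$$
where $\delta_j=1$ for $j<k$ and $\delta_k=M$. Continue from $v_k$ and from $u_k$ in direction $(1,1)$. These edges bound a thin convex obstacle, and $P$ is a large square with this obstacle removed.

Let $G$ be the distance from $v_0$. For $x=1+O(\kappa)$ and $y=O(\kappa)$, the path to $(x,y)$ bends at $v_j$ when $y/\kappa>j+O(\kappa)$. Expanding the lengths of its edges gives
$$G(x,y)=x+\frac{y^2}{2x}+\kappa^3\Psi(y/\kappa)+O(\kappa^4),\qquad \Psi(\sigma)=\frac12\sum_{j=1}^k\delta_j\max\{\sigma-j,0\}^2 .$$

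*The sites.* Time is $t=\kappa s$ with $0\le s\le Nk$. Let $o=(0,1)$ and $a(t)=(2+2t/3,\sqrt2\,t)$. The sites $a_1,\dots,a_N$ are obtained by rotating $a(t)$ through distinct increasing angles in $[3\pi/4,5\pi/4]$ and adding $o$. All of them are at distance
$$|a(t)|=2+2t/3+t^2/2-t^3/6+O(t^4)$$
from $o$.

For $0\le i<N$, write $\sigma=s-ik$ and let
$$p_i(t)=\big(1+2t/3+\kappa^2L_i(s),\ \ \kappa\sigma(1+\kappa\mu_i)\big),$$
where $L_i$ is an affine function and $\mu_i$ a constant. Then
$$1+G(p_i)-|a|=\kappa^2\Big(L_i+\frac{\sigma^2-s^2}2\Big)+\kappa^3\Big(\Psi(\sigma)+\mu_i\sigma^2-\frac{\sigma^2s}3+\frac{s^3}6\Big)+O(\kappa^4).$$
Apart from $\Psi$, the second bracket is a cubic in $\sigma$ with leading coefficient $-1/6$. The constant $\mu_i$ controls its quadratic term. Since $\sigma^2-s^2$ is affine in $s$, the function $L_i$ controls all remaining terms. We choose them so that
$$1+G(p_i)-|a|=\kappa^3\chi(\sigma)+O(\kappa^4),\qquad\chi=\Psi-B/6,\qquad B(\sigma)=\sigma(\sigma-\tfrac12)(\sigma-1).$$

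We have $B(\sigma)-B(\sigma-1)=3(\sigma-1)^2$. Hence $\chi(\sigma)=-B(\sigma-j)/6$ on $[j,j+1]$, for $0\le j<k$. So $\chi(j+\frac14)=-\frac1{128}$ and $\chi(j+\frac34)=\frac1{128}$. Moreover $\chi>0$ for $\sigma<0$, and for large $M$ also on $[k+\frac14,Nk]$.

It follows that $\varphi(t)=\min_i\big(1+G(p_i(t))\big)-|a(t)|$ alternates strictly in sign over the $2Nk$ times given by $s=\frac14,\frac34,\frac54,\dots$

*The events.* The extension segment $E_j$ of $u_j$ is the same for all the $p_i$. It passes to the left of $o$, at distance $\Theta(\eta)$. In the diagram of the $a_h$ alone, the edge between $a_h$ and $a_{h+1}$ is a ray pointing left from $o$. It crosses $E_j$ at a point $z_{jh}(t)$ within distance $O(\eta)$ of $o$. Therefore
$$\min_i d(p_i,z_{jh})-d(a_h,z_{jh})=\varphi(t)+O(\eta).$$
For small $\eta$, the left-hand side changes sign at least $2Nk-1$ times. Each time, the center of $a_h$, $a_{h+1}$, and the nearest $p_i$ crosses $E_j$, which is a 2,3-event.

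This gives $k(N-1)(2Nk-1)=\Omega(m^2n^2)$ events. The crossings and the strict signs survive a small perturbation into general position. ∎

### 6.2 The Upper Bound

**Lemma 15.** *Over the whole motion, the number of triples that appear and the number of 1,3-events are both $O(m^{3+\varepsilon}n+m^{1+\varepsilon}n^3)$.*

*Proof.* First let $n\le3m$. There are $O(mn)$ sources, and $n$ of them are alive at any time. So we can cut time into $O(n)$ intervals, each involving $O(m)$ sources. By Theorem 13, each interval contributes $O^*(m^3)$ triples.

For the 1,3-events, fix an interval and an edge $e$ of $P$. Take the direct cones, together with the corner chains of the set of all vertices for the kite bordering $e$. On $e\times\text{time}$ these form $\tilde O(m)$ functions with $\tilde O(m)$ walls. A 1,3-event on $e$ exposes a triple, and each triple causes $O(1)$ events on $e$. Lemma 7 with $D=2$ bounds the number of events on $e$ by $O^*(m^2)$.

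Summing over edges and intervals, both quantities are $O^*(m^3n)$.

For $n>3m$, split the sites into $\lceil n/m\rceil$ groups of size at most $m$. A center or a 1,3-event involves three sites. It is also present in the diagram of the union of their groups. Both quantities are therefore at most $O((n/m)^3)\cdot O^*(m^4)=O^*(mn^3)$. ∎

*Proof of Theorem 1.* Lemmas 4 and 15 bound the 1,3-, 2,3-, and 3,3-events. Theorem 2 bounds the other events, and its bounds are dominated by ours because $m^2n^2\le m^3n+mn^3$. In the terms involving $m^3n$, a factor $\beta$ is absorbed by $m^\varepsilon$ if $n\le m$, and the whole term is absorbed by $m^{1+\varepsilon}n^3\beta(n)$ otherwise.

The lower bound follows from Theorem 2 and Lemma 14. ∎

## 7 Conclusion

For $n=O(m)$, the worst-case number of changes in the diagram is $m^3n$, up to a factor $m^\varepsilon$.

We have not obtained a tight bound for all $m$ and $n$. For $n>m$ the answer lies between $m^2n^2$ and roughly $mn^3$. A natural guess is that $m^3n+m^2n^2$ is essentially the truth throughout. Proving this for constant $m$ would settle the near-quadratic conjecture for linearly moving points in the plane. An intermediate goal is a bound of roughly $m^3n+m^2n^2+n^3$, which by Lemma 14 would be tight for $n\le m^2$.

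Our bounds concern the changes of the diagram itself. We have not analyzed the additional internal events of the kinetic data structure in [11].

## References

1. P. K. Agarwal, N. Alon, B. Aronov, and S. Suri. Can visibility graphs be represented compactly? *Discrete Comput. Geom.* 12, 1994.
2. P. K. Agarwal, E. Ezra, and M. Sharir. Vertical decomposition in 3D and 4D with applications to line nearest-neighbor searching in 3D. arXiv:2311.01597. See also *Nearly-tight bounds for vertical decomposition in three and four dimensions*, arXiv:2605.09234.
3. B. Aronov. On the geodesic Voronoi diagram of point sites in a simple polygon. *Algorithmica* 4, 1989.
4. B. Aronov, L. J. Guibas, M. Teichmann, and L. Zhang. Visibility queries and maintenance in simple polygons. *Discrete Comput. Geom.* 27, 2002.
5. B. Chazelle. A theorem on polygon cutting with applications. *Proc. FOCS*, 1982.
6. B. Chazelle, H. Edelsbrunner, M. Grigni, L. J. Guibas, J. Hershberger, M. Sharir, and J. Snoeyink. Ray shooting in polygons using geodesic triangulations. *Algorithmica* 12, 1994.
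7. L. J. Guibas, J. S. B. Mitchell, and T. Roos. Voronoi diagrams of moving points in the plane. *Proc. WG*, 1991.
8. D. Halperin and M. Sharir. New bounds for lower envelopes in three dimensions, with applications to visibility in terrains. *Discrete Comput. Geom.* 12, 1994.
9. D. Haussler and E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.* 2, 1987.
10. V. Koltun and M. Sharir. The partition technique for overlays of envelopes. *SIAM J. Comput.* 32, 2003.
11. M. Korman, A. van Renssen, M. Roeloffzen, and F. Staals. Kinetic geodesic Voronoi diagrams in a simple polygon. *Proc. ICALP*, 2020. Full version: arXiv:2002.05910.
12. R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. *Discrete Comput. Geom.* 4, 1989.
13. N. Rubin. On kinetic Delaunay triangulations: a near-quadratic bound for unit speed motions. *J. ACM* 62, 2015.
14. M. Sharir and P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press, 1995.
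15. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26, 1983.
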